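\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rhobar}{{\overline\rho}}
\newcommand{\thetabar}{\overline\theta}
\newcommand{\piglob}{\pi_{\mathrm{glob}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
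\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title{Locality of diagrams by comparison of patched modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dotto and Le showed that, under genericity and Taylor--Wiles hypotheses, the diagram in a Hecke eigenspace of the mod~$p$ cohomology of a Shimura curve depends only on the local Galois representation. In the semisimple case they also identified Breuil's $(\varphi,\Gamma)$-module of this diagram with a tensor induction. We give short proofs of both theorems under the same hypotheses. The first is proved by comparing two patched modules directly, with no computation. The second comes from one identity in the group algebra of the unipotent subgroup, and needs no Jacobi sums.
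\end{abstract}

\section{Introduction.}

Fix a prime $p$, an unramified extension $L/\Q_p$ of degree $f$ with residue field $\F_q$, and a large finite field $\F$ of characteristic $p$. For $f>1$ there is no mod~$p$ local Langlands correspondence for $\GL_2(L)$ as yet, but there is a candidate. One realizes $\rhobar:G_L\to\GL_2(\F)$ inside a modular global representation, and extracts from mod~$p$ automorphic forms on a quaternion algebra a smooth representation $\piglob(\rhobar)$ of $\GL_2(L)$. We always impose the Taylor--Wiles hypothesis and the other conditions listed in \S\ref{sec:global}. Whether $\piglob(\rhobar)$ is independent of the global choices remains open \cite{local}.

\paragraph{} A finite part of a smooth representation $\pi$ is its \emph{diagram} $\cD(\pi)$. This consists of the representation $\pi^{K_1}$ of $\GL_2(\F_q)$ and the action of $\Pi=\mat01p0$ on $\pi^{I_1}$. Breuil and Pa\v sk\=unas \cite{BP} attached to a generic $\rhobar$ a representation $D_0(\rhobar)$ of $\GL_2(\F_q)$, which accounts for the first of these two data.

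\begin{thm}[\cite{Bre14,EGS,HW,LMS,Le}]\label{thm:known}
For generic $\rhobar$ one has $\piglob(\rhobar)^{K_1}\cong D_0(\rhobar)$.
\end{thm}

When $f>1$ there are many nonisomorphic ways to let $\Pi$ act on $D_0(\rhobar)^{I_1}$. Dotto and Le \cite{DL} proved that cohomology always selects the same one.

\begin{thm}[Dotto--Le]\label{thm:local}
For generic $\rhobar$, the isomorphism class of $\cD(\piglob(\rhobar))$ is determined by $\rhobar$.
\end{thm}

For semisimple $\rhobar$, Breuil \cite{Bre11} imitated Colmez's functor to build a $(\varphi,\Gamma)$-module $M_{\mathrm{Br}}(\cD)$ from any diagram $\cD$ on $D_0(\rhobar)$. The second theorem of \cite{DL} identifies it.

\begin{thm}[Dotto--Le]\label{thm:functor}
For generic semisimple $\rhobar$, the representation of $G_{\Q_p}$ attached to $M_{\mathrm{Br}}(\cD(\piglob(\rhobar)))$ by Fontaine's equivalence is the tensor induction $\mathrm{ind}_L^{\otimes\Q_p}\rhobar^\vee$.
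\end{thm}

This note gives simpler proofs of these two theorems, in the same generality.

\paragraph{} The proof in \cite{DL} encodes $\Pi$ as a character of a groupoid. Each generator of the groupoid is lifted to a patched module for one ``central'' type, the lift is characterized by its divisor and a congruence, and the lifts are multiplied around cycles. For Theorem~\ref{thm:functor} the products are then evaluated through Jacobi sums and a full description of the deformation rings, separately for reducible and irreducible $\rhobar$. The extensions in \cite[\S3.4]{BHHMS} and \cite{Wang} follow the same strategy.

We prove Theorem~\ref{thm:local} without computing any invariant of the diagram. Given two patched modules, we build an isomorphism between their diagrams in three steps.
\begin{enumerate}
\item The two patching functors are isomorphic on subquotients of lattices in any one tame type, because sublattices can be recognized by supports.
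\item On the Serre weights shared by two types, these isomorphisms agree modulo the maximal ideal up to a single scalar.
\item On a principal series type any such isomorphism commutes with $\Pi$, because in characteristic zero $\Pi$ is $U_p$ divided by an element of the group algebra.
\end{enumerate}
For Theorem~\ref{thm:functor} we observe that Breuil's operator becomes $U_p$ after multiplication by a monomial in certain unipotent operators $Y_j$. Around a cycle these monomials multiply to a power of one Gauss sum, which is a power of $-p$ up to a $1$-unit. On the Galois side, one explicit family of lifts of $\rhobar$ is enough.

\paragraph{} Several ideas are borrowed. The central type, the interpolation of $U_p$ across types, and the use of common quotients of lattices in different types come from \cite{DL}. Expressing $\Pi$ through $U_p$ goes back to \cite{BD}. Step 1 is a coordinate-free form of the proof of Breuil's lattice conjecture in \cite{EGS}, and the category it uses is the one suggested by Helm in the introduction of that paper. The operators $Y_j$ are used as in \cite[\S3.2]{BHHMS}, and the matrices of \S\ref{sec:family} are variants of those in \cite{Le,DL}. What is new is the direct comparison in \S\ref{sec:patching} and the argument of \S\ref{sec:constants}. No result of \cite{DL} is used, and every result that our proofs quote predates it.

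Theorem~\ref{thm:local} needs only \S\ref{sec:lattices}, \S\ref{sec:rings}, \S\ref{sec:patching} and \S\ref{sec:global}. The remaining sections serve Theorem~\ref{thm:functor}.

\subsection{Notation and conventions.}\label{sec:notation}

We assume $p>5$. The coefficient field $E/\Q_p$ is finite and large enough, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. We fix an embedding $\F_{q^2}\subset\F$. Teichm\"uller lifts are written $[\lambda]$, and we identify $\F^\times$-valued characters with their Teichm\"uller lifts.

Let $K_1\subset I_1\subset\GL_2(\cO_L)$ be the first congruence subgroup and the pro-$p$ Iwahori subgroup. Put $G=\GL_2(\F_q)$, with diagonal torus $H$, unipotent subgroup $N=\{n(\lambda)=\mat1\lambda01\}$ and Weyl element $w=\mat0110$. For a character $\chi$ of $H$ put $\chi^s(h)=\chi(whw)$, and let $\alpha(\diag(a,d))=a/d$. A \emph{diagram} is a representation $D_0$ of $G$ over $\F$ together with an automorphism $\Pi$ of $D_0^N$ such that $\Pi h=whw\Pi$ for $h\in H$ and $\Pi^2$ is a scalar.

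The Artin map sends uniformizers to geometric Frobenius elements, and the unramified character $\nr_\kappa$ sends these to $\kappa$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. The fundamental character $\omega_{f}$ gives the Galois action on $(-p)^{1/(q-1)}$, and $\omega_{2f}$ is defined likewise. As in \cite{DL}, $\rhobar$ is \emph{generic} if, up to twist, its restriction to inertia is
\begin{equation}\label{eq:generic}
\begin{pmatrix}\omega_f^{n}&*\\0&1\end{pmatrix}\quad\text{or}\quad\omega_{2f}^{n}\oplus\omega_{2f}^{qn},\qquad\text{where } n=\sum_{j=0}^{f-1}(r_j+1)p^j\text{ and }2\le r_j\le p-5.
\end{equation}
From now on $\rhobar$ is generic, and $W=W(\rhobar)$ is its set of Serre weights \cite[\S11]{BP}. No weight in $W$ has dimension $1$ or $q$. We use two properties of $D_0(\rhobar)$, both from \cite[\S13]{BP}: it is multiplicity free, and it is a direct sum $\bigoplus_{\sigma\in W}D_{0,\sigma}$ in which $D_{0,\sigma}$ has socle $\sigma$.

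\section{Representations of $\GL_2(\F_q)$.}

\subsection{Types and their lattices.}\label{sec:lattices}

A \emph{type} is an irreducible $E$-representation $\theta$ of $G$ of dimension $q\pm1$. Types correspond to nonscalar tame inertial types: the principal series induced from $\chi_1\otimes\chi_2$ to $\chi_1\oplus\chi_2$, and the cuspidal representation attached to a character $\eta$ of $\F_{q^2}^\times$ to $\eta\oplus\eta^q$. The reduction of a type is multiplicity free, and we write $\JH(\theta)$ for its set of constituents. For $\sigma\in\JH(\theta)$ there is a lattice $\theta^\sigma$, unique up to scaling, with cosocle $\sigma$ \cite[Lemmas~3.1.1 and~4.1.1]{EGS}.

For $0\le s\le q-2$ put
\[
S_s=\sum_{\lambda\in\F_q}[\lambda]^s\,n(\lambda)w\in\cO[G],\qquad\text{with }0^0=1.
\]
For $\chi\ne\chi^s$ let $\theta(\chi)=\cO[G]\otimes_{\cO[HN]}\chi$, with generator $\phi^\chi=1\otimes1$. Its cosocle is the Serre weight $\sigma(\chi)$ on whose $N$-invariants $H$ acts by $\chi$. The reduction $\thetabar(\chi^s)$ has socle $\sigma(\chi)$, generated by $S_0\phi^{\chi^s}$ \cite[\S2]{BP}. The map
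\[
\iota_\chi:\theta(\chi)\to\theta(\chi^s),\qquad\phi^\chi\mapsto S_0\phi^{\chi^s},
\]
becomes an isomorphism after inverting $p$.

By \cite[Corollary~3.12]{BP}, a multiplicity free $\F$-representation of $G$ with irreducible socle $\sigma'$ and irreducible cosocle $\sigma$ is determined up to isomorphism by $\sigma'$ and $\sigma$. When it exists it is denoted $I(\sigma',\sigma)$.

\begin{lemma}\label{lem:quotient}
If $\sigma,\sigma'\in\JH(\theta)$, then $I(\sigma',\sigma)$ exists and is a quotient of $\theta^\sigma$.
\end{lemma}
\begin{proof}
Take the image of a nonzero map from $\theta^\sigma/\varpi$ to the injective envelope of $\sigma'$.
\end{proof}

\subsection{Unipotent operators.}

Let $\fn$ be the augmentation ideal of $\cO[N]$. For $0\le j\le f-1$ put
\[
Y_j=\sum_{\lambda\ne0}[\lambda]^{-p^j}n(\lambda)\in\fn.
\]
If $0\le s\le q-2$ has $p$-adic digits $s_j$, put $Y^s=\prod_jY_j^{s_j}$ and $s!=\prod_js_j!$. On an $H$-eigenvector of character $\chi$, the operators $Y^s$ and $S_s$ produce eigenvectors of characters $\chi\alpha^s$ and $\chi^s\alpha^{-s}$ respectively.

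\begin{lemma}\label{lem:Y}
Let $\theta$ be a type.
\begin{enumerate}
\item In $\F[G]$ we have $S_s\in\fn\F[G]$ and $Y^sS_s=s!\,S_0$.
\item Every character of $H$ has multiplicity at most one in $\fn\theta$, and hence in $\fn(\Lambda/\varpi)$ for every lattice $\Lambda\subset\theta$.
\item If $m_j\ge0$ and $q-1$ divides $\sum_j m_jp^j$, then $\prod_jY_j^{m_j}$ acts on $\fn\theta$ by a scalar in $(-p)^\nu(1+\varpi\cO)$, where $\nu=\sum_j m_j/(p-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim holds because $\sum_\lambda\lambda^s=0$. The coefficient of $n(\lambda)w$ in $Y_jS_s$ is
\[
\sum_{a\ne0}a^{-p^j}\prod_i\bigl(\lambda^{p^i}-a^{p^i}\bigr)^{s_i}=s_j\lambda^{s-p^j}.
\]
So $Y_jS_s=s_jS_{s-p^j}$, and we iterate.

(2) Over $\overline E$, the space $\fn\theta$ is the sum of the nontrivial characters of $N$, each taken once. The quotient of $H$ by the centre permutes these simply transitively, which gives the claim for $\fn\theta$. The lattice $\fn\Lambda\subset\fn\theta$ surjects onto $\fn(\Lambda/\varpi)$, and $|H|$ is prime to $p$.

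(3) Let $\zeta$ be a primitive $p$-th root of unity and $g=\sum_{\lambda\ne0}[\lambda]^{-1}\zeta^{\Tr\lambda}$. On the line where $n(\lambda)$ acts by $\zeta^{\Tr(a\lambda)}$, the operator $Y_j$ acts by $[a]^{p^j}g$. So the monomial acts on all of $\fn\theta$ by $g^{(p-1)\nu}$. Now
\[
g\equiv(\zeta-1)\sum_{\lambda\neq0}\lambda^{-1}\Tr\lambda=-(\zeta-1)\pmod{(\zeta-1)^2},
\]
and $(\zeta-1)^{p-1}/(-p)$ is a $1$-unit.
\end{proof}

\section{Deformation rings and the function $U_p$.}

\subsection{Tame deformation rings.}\label{sec:rings}

Let $R$, with maximal ideal $\fm$, be a power series ring in finitely many auxiliary variables over the framed deformation ring of $\rhobar$. We may or may not fix the determinant. If we do, it is $\psi\varepsilon$ for a fixed tamely ramified $\psi$. For a type $\theta$, let $R_\theta$ be the reduced $\cO$-flat quotient of $R$ classifying potentially crystalline lifts with Hodge--Tate weights $\{0,1\}$ and the inertial type corresponding to $\theta$. We use the same notation when $\theta$ is replaced by a lattice.

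\begin{thm}[{\cite[Proposition~3.5.2 and Theorem~7.2.1]{EGS}}]\label{thm:EGS}
\leavevmode
\begin{enumerate}
\item Some type $\theta$ has $\JH(\theta)\supseteq W$. For each $\sigma\in W$, some type $\theta$ has $\JH(\theta)\cap W=\{\sigma\}$.
\item If $\JH(\theta)\cap W$ is nonempty, then it has $2^m$ elements for some $m$, and $R_\theta$ is a power series ring over $\cO[\![x_1,y_1,\dots,x_m,y_m]\!]/(x_iy_i-p)_i$.
\end{enumerate}
\end{thm}

In case (2), therefore, $R_\theta$ is a domain and $R_\theta/\varpi$ is reduced with $|\JH(\theta)\cap W|$ minimal primes.

For $\chi=\chi_1\otimes\chi_2\ne\chi^s$ there is a function $U_\chi\in R_{\theta(\chi)}[1/p]$ whose value at a lift $\rho$ is the eigenvalue of $\Art(p)$ on the $\chi_1$-line of $\WD(\rho\otimes\varepsilon^{-1})$ \cite[Theorem~4.1]{CEGGPS}.

\subsection{Serre weights in the semisimple case.}\label{sec:weights}

For the rest of this section $\rhobar$ is semisimple, and \eqref{eq:generic} holds without a twist. Rows, columns and coordinates are indexed by $\{0,1\}$. We choose $\kappa_0,\kappa_1\in\cO^\times$ and monomial matrices $T_j$, for $j\in\Z/f$, as follows.
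\begin{itemize}
\item If $\rhobar$ is reducible, it is the reduction of $\nr_{\kappa_0}\omega_f^n\oplus\nr_{\kappa_1}$, and $T_0=\diag(\kappa_0,\kappa_1)$.
\item If $\rhobar$ is irreducible, $T_0=w\diag(\kappa_0,\kappa_1)$, and $\det T_0=-\kappa_0\kappa_1$ lifts $\det\rhobar(\Art p)$.
\end{itemize}
When the determinant is fixed we arrange that $\det T_0=\psi(\Art p)$. Put $T_j=1$ for $j\ne0$, and let $\tau_j$ be the permutation of $\{0,1\}$ underlying $T_j$.

Encode a subset $J\subseteq\Z/f$ by the sequence $i\in\{0,1\}^{\Z/f}$ in which $i_j=1$ exactly when $j-1\in J$. Let $\delta J$ be the subset encoded by $i'_j=\tau_j(i_{j+1})$. By \cite[\S11]{BP}, with the labelling of \cite{Bre11}, $W$ consists of the $2^f$ weights $\sigma_J=\bigotimes_j(\Sym^{\lambda_j}\otimes\det^{b_j})^{(j)}$. Here $(j)$ denotes the twist by $x\mapsto x^{p^j}$, and $(\lambda_j,b_j)$ is read from the following table.
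\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(i_j,i_{j+1})&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
\tau_j=1&(r_j,0)&(r_j+1,-1)&(p-2-r_j,\,r_j+1)&(p-3-r_j,\,r_j+1)\\
\tau_j\ne1&(r_j,0)&(r_j-1,0)&(p-2-r_j,\,r_j+1)&(p-1-r_j,\,r_j)
\end{array}
\end{equation}
Let $\chi_J$ be the character of $H$ on $\sigma_J^N$.

\subsection{A family of lifts.}\label{sec:family}

Put
\[
A=\cO[\![x_j,y_j:j\in\Z/f]\!]/(x_jy_j+p)_j,\qquad z_J=\prod_{(i_j,i'_j)=(0,1)}x_j\prod_{(i_j,i'_j)=(1,0)}y_j.
\]
Let $A_J$ be the quotient of $A$ by $\varpi$ and by all the variables that do not occur in $z_J$. It is a power series ring over $\F$ in the variables that do occur.

\begin{pp}\label{pp:family}
There are a type $\theta_*$ with $\JH(\theta_*)=W$ and a local homomorphism $R_{\theta_*}\to A$ with the following property. For each $J$, the composite $R\to A\to A_J$ is also the reduction of a homomorphism $R\to R_{\theta(\chi_J)}\to A$ that sends $U_{\chi_J}$ to $\kappa_{i_1}z_J$.
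\end{pp}

Let $G_\infty\subset G_L$ be the stabilizer of a compatible system of $p$-power roots of $-p$. Let $V$ be Fontaine's covariant functor from \'etale $\varphi$-modules in the variable $v$ to representations of $G_\infty$. A $\varphi$-module with coefficients has a component for each embedding $x\mapsto x^{p^j}$, and $\varphi$ maps component $j+1$ to component $j$. The rank one module with $\varphi(\gamma_{j+1})=c_jv^{-m_j}\gamma_j$ gives the character $\nr_{\prod c_j}\omega_f^{\sum m_jp^j}$. Let $L_2/L$ be the unramified quadratic extension, $L'=L_2((-p)^{1/(q^2-1)})$, and $u=v^{1/(q^2-1)}$. We quote two facts.
\begin{itemize}
\item[(a)] Let $\mathfrak M$ be a Kisin module over $\cO_{L_2}[\![u]\!]$ of height at most one, with descent data from $L'$ to $L$. Then $V(\mathfrak M)$ extends to a representation of $G_L$ that is crystalline over $L'$, with Hodge--Tate weights in $\{0,-1\}$. Its Dieudonn\'e module is $(\mathfrak M/u)[1/p]$, compatibly with $\varphi$ and $\Gal(L'/L)$. See \cite[Corollary~2.1.14 and Theorem~2.2.7]{Kis06}, and \cite[\S5]{CL} for the descent data.
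\item[(b)] For a mod~$p$ character $\eta\ne\overline\varepsilon$, the restriction $H^1(G_L,\eta)\to H^1(G_\infty,\eta)$ is injective, and the same holds over $L_2$ \cite[Lemma~5.4.2]{GLS}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pp:family}]
\emph{Step 1: the $\varphi$-modules.} Put
\[
P_j^*=\begin{pmatrix}1&x_j\\y_j/v&1\end{pmatrix},\qquad P_j^0=\begin{pmatrix}1&0\\0&1+p/v\end{pmatrix},\qquad P_j^1=\begin{pmatrix}1+p/v&0\\0&1\end{pmatrix}.
\]
For $c\in\{*,0,1\}^{\Z/f}$, let $\cM^c$ be the \'etale $\varphi$-module over $A$ with bases $\gamma_j=(\gamma_{j,0},\gamma_{j,1})$ and
\[
\varphi(\gamma_{j+1})=\gamma_j\,P_j^{c_j}\,T_j\diag(v^{-r_j},v).
\]
Each $P_j^{c_j}$ is the identity modulo $\fm_A$. So the rank one formula, applied over $L_2$ in the irreducible case, shows that $V(\cM^c)\otimes\varepsilon$ lifts $\rhobar|_{G_\infty}$. Each $P_j^{c_j}$ has determinant $1+p/v$, so this lift has determinant $\varepsilon\nr_{\det T_0}\omega_f^{\sum r_jp^j}$. This equals $\psi\varepsilon$ when the determinant is fixed.

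\emph{Step 2: Kisin modules inside them.} Write $v^{(m,n)}=\diag(v^m,v^n)$. The matrix of $\varphi$ factors as $C_jW_jv^{-\nu_j}$, where
\[
\begin{array}{c|ccc}
c_j&*&0&1\\\hline
C_j&\mat{x_j}{v}{1}{y_j}&\diag(1,v+p)&\diag(v+p,1)\\
W_j&wT_j&T_j&T_j\\
\nu_j-(r_j,-1)&\tau_j(1,0)&\tau_j(0,1)&\tau_j(1,0)
\end{array}
\]
Let $w_j$ be the permutation underlying $W_j$, and put $w_c=\prod_jw_j$. The equations $p\,\xi_{j+1}=\nu_j+w_j\xi_j$, for $j\in\Z/f$, have a unique solution with $\xi_j\in\Q^2$. It satisfies
\begin{equation}\label{eq:xi}
(qw_c-1)\,\xi_0=\sum_{j=0}^{f-1}p^j\,w_0\cdots w_j\,\nu_j,
\end{equation}
and similarly for the other $\xi_j$, so $(q^2-1)\xi_j\in\Z^2$. The numbers $d_j=\xi_{j,0}-\xi_{j,1}$ satisfy $pd_{j+1}\pm d_j\in\{r_j,r_j+2\}\subseteq[2,p-3]$. This forces $0<d_j<1$.

In the bases $\beta_j=\gamma_jv^{\xi_j}$ the matrix of $\varphi$ is $v^{-\xi_j}C_jv^{\xi_j}W_j$. Here $v^{-\xi_j}C_jv^{\xi_j}$ has the same diagonal as $C_j$, and its other entries are $0$, $v^{d_j}$ or $v^{1-d_j}$. So it has entries in $A[u]$, is diagonal modulo $u$, and has determinant $\pm(v+p)$. The $\beta_j$ therefore span a Kisin module of height one over $\cO_{L_2}[\![u]\!]$, with the descent data that fixes the $\gamma_j$.

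Apply (a) at a point $x:A\to\cO_x$ with values in the integers of a finite extension of $E$. The specialization of $V(\cM^c)\otimes\varepsilon$ extends to a potentially crystalline representation $\rho_x$ of $G_L$. It has Hodge--Tate weights $\{0,1\}$ and inertial type
\[
\omega_{2f}^{(q^2-1)\xi_{0,0}}\oplus\omega_{2f}^{(q^2-1)\xi_{0,1}}.
\]
This is nonscalar because $0<d_0<1$. Let $\theta_c$ be the corresponding type.

\emph{Step 3: maps to $A$.} Over $L_2$, the representation $\ad\rhobar$ is a sum of characters, none of them cyclotomic by genericity. By (b), restriction to $G_\infty$ is injective on $H^1(G_L,\ad\rhobar)$. It is bijective on $H^0$, since $G_\infty$ surjects onto the tame quotient of $G_L$. So it is injective on cocycles. It follows that $R$ is topologically generated by the auxiliary variables and the matrix entries of elements of $G_\infty$.

Choose a basis of $V(\cM^c)\otimes\varepsilon$ lifting the given basis of $\rhobar$. The reduction of $\rho_x$ agrees with $\rhobar$ on $G_\infty$, so its semisimplification is $\rhobar$. It is semisimple by the injectivity on $H^1$, hence tame, and hence equal to $\rhobar$. Sending the auxiliary variables to zero, we obtain a map $R_{\theta_c}\to\prod_x\cO_x$. The ring $A$ is compact, reduced and $\cO$-flat, so it is a closed subring of the product. It contains the images of the generators above. This gives a map $R_{\theta_c}\to A$.

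\emph{Step 4: the principal series types.} Write $*$ for $(*,\dots,*)$. Given $J$, let $c_j=i_j$ if $i_j=i'_j$, and $c_j=*$ otherwise. Then $\cM^c$ and $\cM^*$ become equal over $A_J$. Choose the basis of $V(\cM^c)$ to agree over $A_J$ with that of $V(\cM^*)$. The two maps $R\to A_J$ then agree on generators, so they are equal.

We have $w_j(i_{j+1})=i_j$ for all $j$, so $w_c=1$. By \eqref{eq:xi}, the inertial type is $\chi_1\oplus\chi_2$ with
\[
\chi_1=\omega_f^{\sum a_jp^j},\qquad\chi_2=\omega_f^{\sum(r_j-a_j)p^j},\qquad a_j=\nu_{j,i_{j+1}}=(r_j,-1)_{i_{j+1}}+i_j(1-i'_j).
\]
The table \eqref{eq:table} gives $b_j=r_j-a_j$ and $\lambda_j+b_j=a_j+pi_{j+1}-i_j$. Since $\sum_j(pi_{j+1}-i_j)p^j$ is divisible by $q-1$, we get $\chi_1\otimes\chi_2=\chi_J$.

As $(q-1)\xi_j\in\Z^2$, we may replace $L'$ by $L((-p)^{1/(q-1)})$. This field is fixed by $\Art(p)$, which therefore acts on the Weil--Deligne representation through $\varphi^f$. The $\chi_1$-line is spanned by $\beta_{0,i_0}$, and $\varphi^f$ acts on it by
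\[
\kappa_{i_1}\prod_j(C_j)_{i_j,i_j}=\kappa_{i_1}z_J.
\]
This is the image of $U_{\chi_J}$.

\emph{Step 5: $\JH(\theta_*)=W$.} This is an instance of the reduction formula in \cite{Dia}. We check it because the normalization matters. Let $\nu_j,w_j,\xi_j$ be those for $c=*$. For an ordered pair $t=(t',t'')$ write $t^{(m,n)}=t'^mt''^n$. Let $\{\mu\}$ be the sum of $t^\mu/(t'-t'')$ over both orderings of $t$, so that $\Sym^\lambda\otimes\det^b$ has character $\{(\lambda+b+1,b)\}$. By \eqref{eq:table}, the $j$-th factor of $\sigma_J$ has character
\[
(-1)^{i_{j+1}}\bigl\{\nu_j+(1-i_j)\,w_j(1,0)+(0,p\,i_{j+1})\bigr\}.
\]
Take an element of $G$ with distinct eigenvalues, and let $t_j$ run over the two orderings of the Teichm\"uller lifts of their $p^j$-th powers. Summing first over each $i_j$, the Brauer character of $\bigoplus_J\sigma_J$ at this element is
\[
\sum_{(t_j)}\ \prod_j\ t_j^{\nu_j}\cdot\frac{t_j^{w_j(1,0)}-t_{j-1}^{(0,p)}}{t_j'-t_j''}.
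\]
The fraction is $\sgn(w_j)$ if $w_jt_j=t_{j-1}^p$, and zero otherwise. Put $t=w_0t_0$. By \eqref{eq:xi}, the sum is $\sgn(w_*)\sum t^{(qw_*-1)\xi_0}$, taken over the orderings $t$ with $t^q=w_*t$. This is the character of $\theta_*$.

It remains to treat central elements. Both sides have central character $a\mapsto a^{\sum r_jp^j}$. The dimension of $\bigoplus_J\sigma_J$ is the trace of the product of the $2\times2$ matrices $(\lambda_j+1)_{i_j,i_{j+1}}$. These share the eigenvector $(1,1)$, with eigenvalue $p$, and their other eigenvalue is $\sgn(w_j)$. So the dimension is $q+\sgn(w_*)=\dim\theta_*$.
\end{proof}

\section{Comparing patched diagrams.}\label{sec:patching}

In this section $\rhobar$ is any generic representation.

\subsection{Patched diagrams.}

Let $M$ be a finitely generated right $R[G]$-module that is flat over $\cO[G]$. Let $\Pi$ be an $R$-linear automorphism of the coinvariants $M_N$ that normalizes the action of $H$ as $w$ does. We get an exact functor $M(V)=M\otimes_{\cO[G]}V$. Since $M(\theta(\chi))$ is the $\chi$-eigenspace of $M_N$, we also get maps $\Pi:M(\theta(\chi^s))\to M(\theta(\chi))$.

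For an $R$-algebra $B$ put $D_B=\Hom_R(M,B)$. This is a left $B[G]$-module, $\Pi$ acts on $D_B^N$, and
\begin{equation}\label{eq:adj}
\Hom_G(V,D_B)=\Hom_R(M(V),B).
\end{equation}

\begin{defn}
We call $(M,\Pi)$ a \emph{patched diagram} for $\rhobar$ if the following hold.
\begin{itemize}
\item[(P1)] For every lattice $\Lambda$ in a type $\theta$, the module $M(\Lambda)$ is zero or maximal Cohen--Macaulay over $R_\theta$.
\item[(P2)] For $\chi\ne\chi^s$, the endomorphism $\Pi\circ M(\iota_\chi)$ of $M(\theta(\chi))[1/p]$ is multiplication by $U_\chi$.
\item[(P3)] $D_\F\cong D_0(\rhobar)$, and $\Pi^2$ acts on $D_\F^N$ by $\det\rhobar(\Art p)$.
\end{itemize}
Its \emph{special fibre} is the diagram $\cD(M)=(D_\F,\Pi)$.
\end{defn}

The transpose of the endomorphism in (P2) is $S_0\Pi=\sum_\lambda\mat p{[\lambda]}01$, the usual operator $U_p$.

\begin{thm}\label{thm:unique}
If $M$ and $M'$ are patched diagrams for $\rhobar$, then $\cD(M)\cong\cD(M')$.
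\end{thm}

\begin{rk}
This contains the axiomatic form of Theorem~\ref{thm:local} given in \cite[\S4]{DL}. The $K_1$-coinvariants of a minimal module with an arithmetic action satisfy (P1) and (P2) by definition. The isomorphism in (P3) is the input that \cite{DL} takes from the proof of \cite[Corollary~5.2]{Le}.
\end{rk}

Adding auxiliary variables to $R$ and extending scalars preserves the axioms and the special fibre. So we may assume that $M$ and $M'$ are modules over the same ring $R$.

\begin{lemma}\label{lem:free}
Let $M$ be a patched diagram.
\begin{enumerate}
\item A Serre weight $\sigma$ has $M(\sigma)\ne0$ if and only if $\sigma\in W$. If $V$ has irreducible cosocle, then $M(V)$ is cyclic.
\item If $\JH(\theta)$ meets $W$, then $M(\theta^\sigma)\cong R_\theta$ for every $\sigma\in\JH(\theta)$.
\item For $\sigma\in W$ we have $M(\sigma)\cong R/\fp_\sigma$, where the $\fp_\sigma$ are primes that do not depend on $M$, and none contains another.
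\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:adj}, $M(V)/\fm$ is dual to $\Hom_G(V,D_0(\rhobar))$. Now use that $D_0(\rhobar)$ is multiplicity free with socle $\bigoplus_{\sigma\in W}\sigma$.

(2) The module is nonzero and cyclic by (1). It is faithful because it is maximal Cohen--Macaulay over a domain.

(3) Fix a type $\theta$ with $\JH(\theta)\cap W=\{\sigma\}$. Then $M(\sigma)=M(\theta^\sigma/\varpi)\cong R_\theta/\varpi$ is a domain, and we let $\fp_\sigma$ be the kernel of $R\to R_\theta/\varpi$. Now take instead a type with $\JH(\theta)\supseteq W$. By (2), $R_\theta/\varpi$ has a filtration with graded pieces $R/\fp_\sigma$, for $\sigma\in W$. It has $|W|$ minimal primes, so these are exactly the $\fp_\sigma$.
\end{proof}

\subsection{One type, and two types.}

For a type $\theta$, let $\cO_\theta$ be the image of $\cO[G]$ in $\End_E(\theta)$. Let $\cC_\theta$ be the category of finitely generated $\cO_\theta$-modules. It contains every subquotient of every lattice in $\theta$.

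\begin{pp}\label{pp:one}
The functors $M$ and $M'$ from $\cC_\theta$ to $R$-modules are isomorphic.
\end{pp}
\begin{proof}
We may assume that $\JH(\theta)$ meets $W$, since otherwise both functors vanish. By Lemma~\ref{lem:free}(2) there are a lattice $\Lambda_0$ and an isomorphism $g:M(\Lambda_0)\to M'(\Lambda_0)$. After inverting $p$, it is an isomorphism $M(\theta)\to M'(\theta)$. We claim that $gM(\Lambda)=M'(\Lambda)$ for every lattice $\Lambda$.

We may scale $\Lambda$ into $\Lambda_0$ and move along the chain $\Lambda+\varpi^i\Lambda_0$. So it is enough to pass from a lattice $\Lambda$ to a lattice $\Lambda'$ with $\varpi\Lambda\subseteq\Lambda'\subseteq\Lambda$. Let $\Sigma$ be the set of constituents of $\Lambda/\Lambda'$ that lie in $W$. Since $\Lambda/\varpi$ is multiplicity free, Lemma~\ref{lem:free}(3) shows that $M(\Lambda'/\varpi\Lambda)$ vanishes after localizing at $\fp_\sigma$ for any $\sigma\in\Sigma$. It also shows that the associated primes of $M(\Lambda/\Lambda')$ are among these $\fp_\sigma$. Therefore
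\[
M(\Lambda')=\ker\Bigl(M(\Lambda)\to\prod_{\sigma\in\Sigma}\bigl(M(\Lambda)/\varpi\bigr)_{\fp_\sigma}\Bigr).
\]
The right side involves only the $R$-module $M(\Lambda)$, and the same formula holds for $M'$. This proves the claim.

Maps between lattices are scalars, so $g$ is an isomorphism of functors on finite direct sums of lattices. The module $\cO_\theta$ is such a sum: a primitive idempotent $e\in\cO[G]$ has $\dim e\theta\le1$, so $\cO_\theta e$ is zero or a lattice in $\theta$. By right exactness, $g$ extends from free $\cO_\theta$-modules to all of $\cC_\theta$.
\end{proof}

\begin{pp}\label{pp:two}
Let $g$ and $g^0$ be isomorphisms $M\to M'$ on $\cC_\theta$ and $\cC_{\theta_0}$ respectively. After multiplying $g$ by an element of $\cO^\times$, they induce the same map $M(\sigma)/\fm\to M'(\sigma)/\fm$ for every $\sigma\in W\cap\JH(\theta)\cap\JH(\theta_0)$.
\end{pp}
\begin{proof}
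For each such $\sigma$, the two maps of lines differ by a scalar $c_\sigma\in\F^\times$. Let $\sigma'$ be another such weight. By Lemma~\ref{lem:quotient}, $Q=I(\sigma',\sigma)$ lies in both categories. As $M(Q)$ is cyclic, $g_Q=c\,g^0_Q$ for some $c\in R^\times$. By naturality and exactness, the same equation holds on the submodule $M(\sigma')$ and on the quotient $M(\sigma)$. So $c_{\sigma'}=c_\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}.}

Write $D=D_\F$, and let $D'$ be its analogue for $M'$. By \eqref{eq:adj}, an isomorphism $g:M\to M'$ on $\cC_\theta$ has transposes
\[
g^*:\Hom_G(V,D')\to\Hom_G(V,D),
\]
natural in $V\in\cC_\theta$. Fix a type $\theta_0$ with $\JH(\theta_0)\supseteq W$, and an isomorphism $g^0$ on $\cC_{\theta_0}$. Both $D$ and $D'$ are isomorphic to $\bigoplus_\sigma D_{0,\sigma}$. By rescaling the summands, we find a $G$-isomorphism $\Phi:D'\to D$ that induces $(g^0)^*$ on $\Hom_G(\sigma,-)$ for every $\sigma\in W$. We show that $\Phi$ commutes with $\Pi$.

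Let $\chi$ occur in $D'^N$. Then $\chi\ne\chi^s$, since no weight in $W$ has dimension $1$ or $q$. Let $\theta=\theta(\chi)[1/p]$, which is isomorphic to $\theta(\chi^s)[1/p]$. Choose $g$ on $\cC_\theta$, normalized against $g^0$ as in Proposition~\ref{pp:two}.

We first check that $g^*x=\Phi\circ x$ whenever $V\in\cC_\theta$ has irreducible cosocle and $x:V\to D'$ is nonzero. By naturality we may replace $V$ by its image, so that $x$ is injective. An irreducible subrepresentation $\sigma\subseteq V$ then lies in $W$. The maps $g^*x$ and $\Phi\circ x$ lie in the line $\Hom_G(V,D)$, and they have the same nonzero restriction to $\sigma$. So they are equal. Taking $V=\theta(\chi)$ and $V=\theta(\chi^s)$, we see that $\Phi=g^*$ on the eigenspaces of $\chi$ and $\chi^s$ in $D'^N$.

Finally, $g$ is $R$-linear and natural, so (P2) gives
\[
g\circ\Pi\circ M(\iota_\chi)=U_\chi\,g=\Pi\circ M'(\iota_\chi)\circ g=\Pi\circ g\circ M(\iota_\chi).
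\]
The map $\iota_\chi$ becomes an isomorphism after inverting $p$, and the modules involved are $p$-torsion free. Hence $g\circ\Pi=\Pi\circ g$ on $M(\theta(\chi^s))$. Transposing, $\Phi$ commutes with $\Pi$ on the $\chi$-eigenspace of $D'^N$. \qed

\section{The constants in the semisimple case.}\label{sec:constants}

Let $\rhobar$ be semisimple. Patched diagrams can be twisted by characters, and Theorem~\ref{thm:functor} is compatible with twists. So we assume that $\rhobar$ is as in \S\ref{sec:weights} and that $\det\rhobar(\Art p)=1$.

\subsection{Breuil's criterion.}

Let $\cD=(D_0(\rhobar),\Pi)$ be a diagram with $\Pi^2=1$, and let $v_J$ span $\sigma_J^N\subset D_0(\rhobar)$. Define $0\le s(J)\le q-2$ by $\chi_{\delta J}=\chi_J\alpha^{-s(J)}$. By \cite[Lemma~15.2]{BP} and the proof of \cite[Proposition~5.1]{Bre11}, there are scalars $\mu_J\in\F^\times$ with
\begin{equation}\label{eq:mu}
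S_{s(J)}\Pi v_J=s(J)!\,\mu_J\,v_{\delta J}.
\end{equation}
The module $M_{\mathrm{Br}}(\cD)$ is built from these relations. All we need to know about it is the following.

\begin{thm}[{\cite[Th\'eor\`eme~6.4 and Lemme~6.2]{Bre11}}]\label{thm:Breuil}
Suppose that, for every $\delta$-orbit $\Omega$, of length $k$ and containing $J_0$ say, we have in $\F$
\begin{equation}\label{eq:criterion}
\prod_{J\in\Omega}\mu_J=\begin{cases}\kappa_0^{(|J_0^c|-|J_0|)k/f}&\text{if $\rhobar$ is reducible,}\\(-1)^{k/2}&\text{if $\rhobar$ is irreducible.}\end{cases}
\end{equation}
Then $M_{\mathrm{Br}}(\cD)$ corresponds to $\mathrm{ind}_L^{\otimes\Q_p}\rhobar^\vee$.
\end{thm}

Breuil states the condition for $\prod_J s(J)!\,\mu_J$. It then carries an extra sign, which equals $\prod_Js(J)!$ by the proof of his Lemme~6.2.

\subsection{Units on a polyannulus.}

For $n\in\Z^f$, let $z^n\in A$ be the product over $j$ of $x_j^{n_j}$ if $n_j\ge0$ and of $y_j^{-n_j}$ if $n_j<0$. An element of $A[1/p]$ has a unique expansion $\sum_nb_nz^n$ with bounded coefficients $b_n\in E$. It lies in $A$ exactly when all the $b_n$ lie in $\cO$. The next lemma is standard.

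\begin{lemma}\label{lem:units}
If $a\in A$ is invertible in $A[1/p]$, then $a\in b\,z^n(1+\fm_A)$ for some $b\in\cO$ and $n\in\Z^f$.
\end{lemma}
\begin{proof}
For $\varrho\in(0,1)^f$, consider the Gauss valuation in which $p$, $x_j$ and $y_j$ have valuations $1$, $\varrho_j$ and $1-\varrho_j$. Its graded ring is a ring of Laurent polynomials over $\F$ in $\varpi$ and the $x_j$. The leading form of $a$ is a unit in this ring, so it comes from a single term $b_nz^n$. The index $n$ is locally constant in $\varrho$, hence constant. Thus $a/(b_nz^n)=1+\sum_{m\ne0}h_mz^m$, where each $h_mz^m$ has positive valuation for every $\varrho$. The valuation of $z^m$ can be made arbitrarily small, so $h_m\in\cO$.
\end{proof}

\subsection{Evaluation around an orbit.}

\begin{thm}\label{thm:constants}
The special fibre of any patched diagram $M$ for $\rhobar$ satisfies \eqref{eq:criterion}.
\end{thm}
\begin{proof}
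Let $\theta=\theta_*$ and $R_\theta\to A$ be as in Proposition~\ref{pp:family}. We work in $D_A$ and in its specializations $D_{A_J}$ and $D_\F$.

\emph{Step 1: lifting the vectors $v_J$.} Since $\dim\sigma_J>1$, the line $\sigma_J^N$ lies in $\fn\sigma_J$. Choose an $H$-eigenvector $e_J\in\fn\theta^{\sigma_J}$ that lifts a generator of this line. It generates $\theta^{\sigma_J}$ over $\cO[G]$. By \eqref{eq:adj} and Lemma~\ref{lem:free}(2), $\Hom_G(\theta^{\sigma_J},D_A)$ is free of rank one over $A$. Let $F_J$ be a generator, and put $\tilde v_J=F_J(e_J)$. The image of $\tilde v_J$ in $D_\F$ spans $\sigma_J^N$, and we take it to be $v_J$. In particular, the linear form $\tilde v_J:M\to A$ is surjective. The same argument over any quotient $B\neq0$ of $A$ gives:
\begin{equation}\label{eq:multiple}
\text{every $G$-map $\theta^{\sigma_J}\to D_B$ sends $e_J$ to a $B$-multiple of $\tilde v_J$.}
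\end{equation}

By Lemma~\ref{lem:Y}(2), $Y^{s(J)}e_{\delta J}=b\,e_J$ for some $b\in E$. Multiplication by $b$ maps $\theta^{\sigma_J}$ into $\theta^{\sigma_{\delta J}}$, and we compose it with $F_{\delta J}$. By \eqref{eq:multiple},
\begin{equation}\label{eq:a}
Y^{s(J)}\tilde v_{\delta J}=a_J\,\tilde v_J\qquad\text{for some }a_J\in A.
\end{equation}
Around an orbit $\Omega$, the sum of the $s(J)$ is divisible by $q-1$. So Lemma~\ref{lem:Y}(3) gives, for some integer $\nu$,
\begin{equation}\label{eq:product}
\prod_{J\in\Omega}a_J\in(-p)^\nu(1+\varpi\cO).
\end{equation}

\emph{Step 2: the image of $a_J$ in $B=A_J$.} Write $\chi=\chi_J$, $s=s(J)$, $\sigma=\sigma_J$ and $\sigma'=\sigma_{\delta J}$. By Lemma~\ref{lem:free}(2) we have $M(\theta(\chi))\cong R_{\theta(\chi)}$, so (P2) shows that $U_\chi\in R_{\theta(\chi)}$. By Proposition~\ref{pp:family}, the map $R\to B$ factors through $R_{\theta(\chi)}$ and sends $U_\chi$ to $U=\kappa_{i_1}z_J\ne0$. Hence $v_J$ lifts to a $\chi$-eigenvector $y\in D_B^N$, and
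\[
S_0\Pi y=Uy.
\]
Let $F:\thetabar(\chi^s)\to D_B$ be the map that sends $\phi^{\chi^s}$ to $\Pi y$. Then $Uy=F(S_0\phi^{\chi^s})$ generates a copy of $\sigma$. So does $y$, because $B$ is a domain and $D_B$ is torsion free. By \eqref{eq:multiple}, $y$ is a multiple of $\tilde v_J$, and the multiplier is a unit since both vectors lift $v_J$. So we may take $y=\tilde v_J$.

By \eqref{eq:mu}, $\sigma'$ is a constituent of $\thetabar(\chi^s)$. The subrepresentation of $\thetabar(\chi^s)$ with cosocle $\sigma'$ is $I(\sigma,\sigma')$, which is a quotient of $\theta^{\sigma'}$ by Lemma~\ref{lem:quotient}. The resulting map $\theta^{\sigma'}\to\thetabar(\chi^s)$ sends $e_{\delta J}$ to a nonzero $\chi_{\delta J}$-eigenvector in $\fn\thetabar(\chi^s)$. By Lemma~\ref{lem:Y}(1) and (2), $S_s\phi^{\chi^s}$ is a multiple of this vector. Applying $F$ and \eqref{eq:multiple}, we get
\[
S_s\Pi\tilde v_J=s!\,m\,\tilde v_{\delta J}\qquad\text{in }D_B
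\]
for some $m\in B$. By \eqref{eq:mu}, $m$ lifts $\mu_J$.

Now apply $Y^s$. The left side becomes $s!\,U\tilde v_J$ by Lemma~\ref{lem:Y}(1), and the right side becomes $s!\,m\,a_J\tilde v_J$ by \eqref{eq:a}. Therefore $a_J=m^{-1}\kappa_{i_1}z_J$ in $B$.

\emph{Step 3: conclusion.} By \eqref{eq:product} and Lemma~\ref{lem:units}, $a_J\in b_Jz^n(1+\fm_A)$ for some $b_J\in\cO$ and some $n$. Step 2 forces $z^n=z_J$ and $b_J\equiv\kappa_{i_1}/\mu_J\pmod\varpi$.

Around an orbit, each coordinate $i_j$ changes from $0$ to $1$ as often as from $1$ to $0$. Since $x_jy_j=-p$, the product $\prod_{J\in\Omega}z_J$ is a power of $-p$. Comparing with \eqref{eq:product} gives $\prod_Jb_J\equiv1\pmod\varpi$. As $i_1=1$ exactly when $0\in J$, this says that
\[
\prod_{J\in\Omega}\mu_J=\kappa_0^{\#\{J\in\Omega\,:\,0\notin J\}}\,\kappa_1^{\#\{J\in\Omega\,:\,0\in J\}}\qquad\text{in }\F.
\]
If $\rhobar$ is reducible, then $\delta$ is a shift, the two exponents are $k|J_0^c|/f$ and $k|J_0|/f$, and $\kappa_0\kappa_1\equiv1$. If $\rhobar$ is irreducible, then $\delta^fJ=J^c$, both exponents are $k/2$, and $\kappa_0\kappa_1\equiv-1$. In both cases we obtain \eqref{eq:criterion}.
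\end{proof}

\section{Application to automorphic forms.}\label{sec:global}

Let $F$ be a totally real field in which $p$ is unramified. Consider a quaternion algebra over $F$ that is split above $p$ and at no more than one infinite place. Let $\overline r:G_F\to\GL_2(\F)$ be modular for this algebra. We assume that
\begin{itemize}
\item $\overline r|_{G_{F(\zeta_p)}}$ is absolutely irreducible;
\item $\overline r$ is generic in the sense of \cite[Definition~2.1.1]{EGS} at every place above $p$;
\item $\overline r$ is nonscalar at every finite place where the algebra ramifies.
\end{itemize}
Fix a place $v\mid p$, and put $L=F_v$. Then $\piglob(\rhobar)$ is the local factor at $v$ defined in \cite[\S3.3]{BD} and \cite[\S6.5]{EGS}. It is the $\overline r$-eigenspace in mod~$p$ forms of minimal level away from $v$ and infinite level at $v$. For a Shimura curve, one takes the multiplicity space of the Galois representation in $H^1$.

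Depending on conventions, $\rhobar$ is a twist of $\overline r|_{G_L}$ or of its dual. We normalize it so that a classical form contributing to $\piglob(\rhobar)$, with local component $\pi_v$, gives a lift $\rho$ of $\rhobar$ with $\WD(\rho)=\mathrm{rec}(\pi_v\otimes|\det|^{1/2})$. This is the normalization in which Theorem~\ref{thm:known} is stated, and $p$ acts on $\piglob(\rhobar)$ by $\det\rhobar(\Art p)$.

\begin{pp}\label{pp:global}
If $\rhobar$ is generic, then $\cD(\piglob(\rhobar))$ is the special fibre of a patched diagram, with $\psi$ the Teichm\"uller lift of $\overline\varepsilon^{-1}\det\rhobar$.
\end{pp}
\begin{proof}
We use the minimal patching construction of \cite[\S\S6.2--6.5]{EGS}, at level $K_1$ only, and carry $\Pi$ along. In that construction the patched ring is a power series ring $R$ over the framed deformation ring of $\rhobar$ with determinant $\psi\varepsilon$. For each set $Q_n$ of Taylor--Wiles primes there is an $R[G]$-module $M_n$. It is obtained from the dual of the forms of level $K_1$ at $v$ by localizing, framing and, for Shimura curves, removing the Galois action. It comes with an identification of $M_n/\fm$ with the dual of $\piglob(\rhobar)^{K_1}$. The patched module $M$ is a limit of finite quotients of the $M_n$ along a subsequence, and $M(-)$ is the patching functor of \emph{loc.\ cit.}\ restricted to $\cO[G]$-modules. It is therefore exact and satisfies (P1), and $D_\F=\piglob(\rhobar)^{K_1}$.

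The coinvariants $(M_n)_N$ are the module formed in the same way at level $I_1$. The matrix $\Pi$ normalizes $I_1$, so it acts on them. This action commutes with $R$ and the diamond operators, which act through Hecke operators away from $v$. We include $\Pi$ in the patching data. A finite module has only finitely many automorphisms, so the subsequence can still be chosen. We obtain an automorphism $\Pi$ of $M_N$ that lifts the given one on $\piglob(\rhobar)^{I_1}$. Then (P3) follows from Theorem~\ref{thm:known}.

For (P2), note that $M_n(\theta(\chi))$ is $\cO$-flat. The automorphic representations contributing to it have $\pi_v$ equal to the normalized induction of some $\eta_1\otimes\eta_2$, where $\eta_i|_{\cO_L^\times}=\chi_i$. Evaluating at the identity shows that $U_p$ acts on the $\chi$-line of $\pi_v^{I_1}$ by $q^{1/2}\eta_1(p)$. By local-global compatibility at $p$ \cite[Theorem~4.3]{Kis08}, this is the value of $U_\chi$. Choose $a$ with $p^aU_\chi\in R_{\theta(\chi)}$. The identity $p^a\,\Pi\circ M_n(\iota_\chi)=p^aU_\chi$ holds for every $n$, and hence in the limit.
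\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:functor}]
The character $\psi$ in Proposition~\ref{pp:global} depends only on $\rhobar$. So Theorem~\ref{thm:local} follows from that proposition and Theorem~\ref{thm:unique}. Theorem~\ref{thm:functor} follows from the same proposition and Theorems~\ref{thm:constants} and~\ref{thm:Breuil}.
\end{proof}

\end{document}
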